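\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the Pan--Sun theorem on $m$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B25; Secondary 11B75, 11D68, 11R04}

\begin{document}

\begin{abstract}
Suppose that the residue classes $a_s+n_s\Z$ $(1\le s\le k)$ cover each
integer at least $m$ times, and let $m_1,\ldots,m_k$ be integers. Pan and
Sun proved that every value of $\sum_{s\in I}m_s/n_s$ modulo $1$ is taken by
at least $2^m$ subsets $I$ of $\{1,\ldots,k\}$. We prove this in a few
lines, without induction and without any earlier theorem on covers: the
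subsets in question are the points of $\{0,1\}^k$ at which an explicit
polynomial of degree at most $k-m$ does not vanish. The argument also works
in the ring of integers of every number field, which confirms a conjecture
of Pan and Sun.
\end{abstract}

\maketitle

\section{Introduction}

Write $a(n)$ for the residue class $a+n\Z$, where $a,n\in\Z$ and $n\ge1$.
Given a positive integer $m$, a system
\begin{equation}\label{eq:A}
A=\{a_s(n_s)\}_{s=1}^k
\end{equation}
is an \emph{$m$-cover} of $\Z$ if, for each $x\in\Z$, there are at least $m$
indices $s$ with $x\in a_s(n_s)$. The fractional part of a real number $t$
is denoted by $\{t\}$.

In 1989 M. Z. Zhang \cite{Z89} found that every $1$-cover has a nonempty set
$I$ of indices with $\sum_{s\in I}1/n_s\in\Z$. Z. W. Sun \cite{S95,S99}
extended this to sums $\sum_{s\in I}m_s/n_s$, and showed that for an
$m$-cover each fractional part of such a sum arises from at least $m+1$ sets
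$I$. H. Pan and Sun \cite{PS07} then obtained the optimal bound.

\begin{theorem}[Pan and Sun]\label{thm:Z}
Suppose that \eqref{eq:A} is an $m$-cover of $\Z$, that
$m_1,\ldots,m_k\in\Z$, and that $\theta\in[0,1)$. If
\[
I_A(\theta)=\biggl\{I\subseteq\{1,\ldots,k\}:\
\biggl\{\sum_{s\in I}\frac{m_s}{n_s}\biggr\}=\theta\biggr\}
\]
is nonempty, then $|I_A(\theta)|\ge2^m$.
\end{theorem}

The proof in \cite{PS07}, the only earlier one known to us, has three
stages. The case $m=1$ is quoted from \cite{S95,S99}. It is used to find a
residue class whose removal leaves two suitable fractional parts attainable.
An induction on $m$ then finishes the argument.

Our proof needs none of these stages. We write down one polynomial whose
degree is visibly at most $k-m$, and sum a geometric progression to see that
its support on $\{0,1\}^k$ is $I_A(\theta)$. The theorem then follows, for
all $m$ at once, from the familiar fact that a nonzero multilinear
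polynomial of degree $d$ is nonzero at $2^{k-d}$ or more points of
$\{0,1\}^k$. We include the short proof of that fact.

\begin{example}
For the $1$-cover $\{0(2),1(4),3(4)\}$, with $m_1=m_2=m_3=1$ and $\theta=0$,
the polynomial is
\[
4\bigl((1-y_1)(1-y_2)(1-y_3)+y_1y_2y_3\bigr).
\]
Its degree is $2=k-m$. On $\{0,1\}^3$ it is nonzero only at $(0,0,0)$ and
$(1,1,1)$, which correspond to the integral sums $0$ and
$\frac12+\frac14+\frac14$.
\end{example}

\begin{remark}
Detecting covers by products involving roots of unity is a method of Sun
\cite{S95}, and a version with characters of abelian groups was used by
Lettl and Sun \cite{LS08}. The idea of comparing degrees of polynomials with
covering multiplicities is also due to Sun. The closest earlier results are
\cite[Lemma~1]{S07} and \cite[Lemma~4.1]{S09}. They show that certain
weighted sums over $I_A(\theta)$ annihilate all polynomials of degree less
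than $m$, which is a dual form of our degree bound. What we add is the
explicit formula \eqref{eq:P}, which makes that bound immediate, and its use
for counting.
\end{remark}

Now let $K$ be a number field with ring of integers $O_K$; an $m$-cover of
$O_K$ is defined as for $\Z$. Pan and Sun proved the next statement when
$O_K=\Z[\gamma]$ for some $\gamma$ \cite[Theorem~1.2]{PS07}, and conjectured
it in general \cite[Remark~1.4]{PS07}.

\begin{theorem}\label{thm:K}
Let $K$ be any number field, and let $\alpha_s,\beta_s,\omega_s\in O_K$ with
$\beta_s\ne0$ $(1\le s\le k)$. Suppose that
$\{\alpha_s+\beta_sO_K\}_{s=1}^k$ is an $m$-cover of $O_K$, and let
$\mu\in K$. If
\begin{equation}\label{eq:mu}
\sum_{s\in I}\frac{\omega_s}{\beta_s}\in\mu+O_K
\end{equation}
holds for some $I\subseteq\{1,\ldots,k\}$, then it holds for at least $2^m$
such sets $I$.
\end{theorem}

\section{Proof of Theorem 1.1}

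A polynomial $P\in\C[y_1,\ldots,y_k]$ is \emph{multilinear} if it has degree
at most one in each variable. For $I\subseteq\{1,\ldots,k\}$, let $P(I)$ be
its value when $y_s=1$ for $s\in I$ and $y_s=0$ for $s\notin I$.

\begin{lemma}\label{lem:cube}
If $P\ne0$ is multilinear of total degree $d$, then $P(I)\ne0$ for at least
$2^{k-d}$ sets $I$.
\end{lemma}

\begin{proof}
Pick a monomial of degree $d$ in $P$, and give the $k-d$ variables outside
it arbitrary values in $\{0,1\}$. This monomial divides no other monomial of
$P$, so it keeps its coefficient, and the resulting polynomial $Q$ is
nonzero. Pick a monomial of least degree in $Q$, and set its variables equal
to $1$ and the remaining ones equal to $0$. All other monomials of $Q$
vanish, so the value is nonzero. Thus each of the $2^{k-d}$ assignments
extends to a point of $\{0,1\}^k$ where $P\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
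Put $e(t)=e^{2\pi it}$ and $N=n_1\cdots n_k$. As $I_A(\theta)$ is nonempty,
$N\theta\in\Z$. Consider the multilinear polynomial
\begin{equation}\label{eq:P}
P=\sum_{x=1}^{N}e(-\theta x)\prod_{s=1}^k
\biggl(1-y_s+y_s\,e\biggl(\frac{m_s(x-a_s)}{n_s}\biggr)\biggr).
\end{equation}
The $s$th factor equals $1$ whenever $x\in a_s(n_s)$, so $\deg P\le k-m$.
For any $I\subseteq\{1,\ldots,k\}$,
\[
P(I)=e\biggl(-\sum_{s\in I}\frac{a_sm_s}{n_s}\biggr)\sum_{x=1}^N\zeta_I^{\,x},
\qquad\text{where}\quad
\zeta_I=e\biggl(\sum_{s\in I}\frac{m_s}{n_s}-\theta\biggr).
\]
Since $\zeta_I^N=1$, this is nonzero exactly when $\zeta_I=1$, that is, when
$I\in I_A(\theta)$. Hence $P\ne0$, and Lemma~\ref{lem:cube} gives
$|I_A(\theta)|\ge2^{k-\deg P}\ge2^m$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:cube} and its proof are standard. Over the field of two
elements it is the minimum distance bound for Reed--Muller codes; see
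\cite{AF93,NS94} for other fields. Chang and Fang \cite{CF25} state the
sharper fact that the proof provides: the support of $P$ realizes every
$0$--$1$ pattern on the variables outside a monomial of top degree.
\end{remark}

\begin{remark}
That sharper fact strengthens Theorem~\ref{thm:Z}. Put
$C(x)=\{s:x\in a_s(n_s)\}$, so that $|C(x)|\ge m$. A monomial of top degree
in \eqref{eq:P} occurs in the summand of some $x$, and so involves no $y_s$
with $s\in C(x)$. Therefore, \emph{if $I_A(\theta)$ is nonempty, there is an
integer $x$ such that every subset of $C(x)$ equals $I\cap C(x)$ for some
$I\in I_A(\theta)$}. Sun \cite[Corollary~2.5]{S20} obtained a conclusion of
this type under additional hypotheses on the cover and on the $m_s$.
\end{remark}

\section{Proof of Theorem 1.2}

We need only a substitute for the character $x\mapsto e(x/N)$ of $\Z/N\Z$.
Its existence is classical; see \cite{W99} for the general theory of such
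characters of finite rings.

\begin{lemma}\label{lem:char}
Let $\beta\in O_K$ be nonzero. The finite ring $R=O_K/\beta O_K$ has an
additive character $\chi$ such that $\sum_{x\in R}\chi(\lambda x)=0$ for
every nonzero $\lambda\in R$.
\end{lemma}

\begin{proof}
Factor $\beta O_K=\prod_j\mathfrak p_j^{r_j}$ with distinct prime ideals
$\mathfrak p_j$ and $r_j\ge1$. By the Chinese remainder theorem
$R=\prod_jR_j$, where $R_j=O_K/\mathfrak p_j^{r_j}$. Every nonzero ideal of
$R_j$ contains the nonzero ideal
$\mathfrak p_j^{r_j-1}/\mathfrak p_j^{r_j}$. Choose an additive character
$\chi_j$ of $R_j$ that is nontrivial on the latter, and put
$\chi(x)=\prod_j\chi_j(x_j)$. If $\lambda\ne0$, then some component
$\lambda_j$ is nonzero, and $\chi_j$ is nontrivial on $\lambda_jR_j$. So
$x\mapsto\chi(\lambda x)$ is a nontrivial character of $R$, and its values
sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
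Put $\beta=\beta_1\cdots\beta_k$, $\delta_s=\beta\omega_s/\beta_s\in O_K$
and $\nu=\beta\mu$. Then \eqref{eq:mu} says that
$\sum_{s\in I}\delta_s-\nu\in\beta O_K$; as this holds for some $I$, we have
$\nu\in O_K$. Regard the character $\chi$ of Lemma~\ref{lem:char} as a
function on $O_K$, and define
\[
P=\sum_{x}\chi(-\nu x)\prod_{s=1}^k
\Bigl(1-y_s+y_s\,\chi\bigl(\delta_s(x-\alpha_s)\bigr)\Bigr),
\]
where $x$ runs over a complete set of residues modulo $\beta O_K$. If
$x\in\alpha_s+\beta_sO_K$, then $\delta_s(x-\alpha_s)\in\beta O_K$ and the
$s$th factor equals $1$. So $\deg P\le k-m$. By Lemma~\ref{lem:char},
\[
P(I)=\chi\biggl(-\sum_{s\in I}\alpha_s\delta_s\biggr)
\sum_x\chi\biggl(\biggl(\sum_{s\in I}\delta_s-\nu\biggr)x\biggr)
\]
is nonzero exactly when $I$ satisfies \eqref{eq:mu}. Hence $P\ne0$, and by
Lemma~\ref{lem:cube} there are at least $2^m$ such sets $I$.
\end{proof}

\begin{thebibliography}{AF93}

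\bibitem[AF93]{AF93} N. Alon and Z. F\"uredi, \emph{Covering the cube by
affine hyperplanes}, European J. Combin. \textbf{14} (1993), 79--83.

\bibitem[CF25]{CF25} F. Chang and Y. Fang, \emph{VC-dimension vs degree: an
uncertainty principle for Boolean functions}, preprint, 2025,
arXiv:2510.13705.

\bibitem[LS08]{LS08} G. Lettl and Z. W. Sun, \emph{On covers of abelian
groups by cosets}, Acta Arith. \textbf{131} (2008), 341--350.

\bibitem[NS94]{NS94} N. Nisan and M. Szegedy, \emph{On the degree of Boolean
functions as real polynomials}, Comput. Complexity \textbf{4} (1994),
301--313.

\bibitem[PS07]{PS07} H. Pan and Z. W. Sun, \emph{A sharp result on
$m$-covers}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3515--3520;
arXiv:math/0504413.

\bibitem[S95]{S95} Z. W. Sun, \emph{Covering the integers by arithmetic
sequences}, Acta Arith. \textbf{72} (1995), 109--129.

\bibitem[S99]{S99} Z. W. Sun, \emph{On covering multiplicity}, Proc. Amer.
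Math. Soc. \textbf{127} (1999), 1293--1300.

\bibitem[S07]{S07} Z. W. Sun, \emph{A connection between covers of the
integers and unit fractions}, Adv. in Appl. Math. \textbf{38} (2007),
267--274.

\bibitem[S09]{S09} Z. W. Sun, \emph{Zero-sum problems for abelian $p$-groups
and covers of the integers by residue classes}, Israel J. Math. \textbf{170}
(2009), 235--252.

\bibitem[S20]{S20} Z. W. Sun, \emph{Connections between covers of $\Z$ and
subset sums}, preprint, 2020, arXiv:2008.04153.

\bibitem[W99]{W99} J. A. Wood, \emph{Duality for modules over finite rings
and applications to coding theory}, Amer. J. Math. \textbf{121} (1999),
555--575.

\bibitem[Z89]{Z89} M. Z. Zhang, \emph{A note on covering systems of residue
classes}, J. Sichuan Univ. (Nat. Sci. Ed.) \textbf{26} (1989), Special
Issue, 185--188.

\end{thebibliography}

\end{document}
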